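# Pochette surgery with arbitrary cords, and exotic 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki and Tange proved that a pochette surgery of slope $1/q$ with trivial cord gives the original manifold or a Gluck twist. We identify the surgery for every cord and every slope, and deduce their conclusion for all cords in several situations. We then show that the conclusion fails in general, even for surgeries that preserve the homeomorphism type. One pochette with unknotted core can produce infinitely many exotic smooth structures on a closed oriented 4-manifold. Pochette surgeries of slope 1 also produce infinitely many exotic Enriques surfaces.

## 1. Introduction

Manifolds are smooth, connected and oriented, and $\cong$ means orientation-preserving diffeomorphism.

The *pochette* is $P=S^1\times D^3\,\natural\, D^2\times S^2$. Its boundary contains the longitude $l=S^1\times\mathrm{pt}$ and the meridian $m=\partial D^2\times \mathrm{pt}$. An embedding $e$ of $P$ in a closed 4-manifold $M$ consists of a neighbourhood of the *core sphere* $S=e(0\times S^2)$ and a 1-handle, whose core is the *cord*. A *pochette surgery* removes $e(P)$ and reglues it by a diffeomorphism $g$. The result is determined by the slope $p/q$, where $g_*[m]=p[m]+q[l]$, and by a framing $\epsilon\in\mathbb Z/2$ [IM]. It is written $M(e,p/q,\epsilon)$. Slope $1/0$ gives $M$ and the Gluck twist $Gl(S)$.

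### Previous results

The main theorem of Suzuki and Tange, which extends work of Okawa and of Suzuki [S], is the following.

> **Theorem** [ST, Theorem 1.1]. If the cord is trivial (boundary parallel), then $M(e,1/q,0)\cong M$ and $M(e,1/q,1)\cong Gl(S)$.

They deduce that if $M$ is a homology sphere and $\pi_1(M-S)=\mathbb Z$, then every resulting homology sphere is $M$ or $Gl(S)$. They also treat particular non-trivial cords for ribbon 2-knots. Isoshima and Suzuki [IS] later studied slope 2 with trivial cord.

Suzuki and Tange leave open whether pochette surgery with unknotted core is trivial in a general $M$, and they expect that some pochette surgery creates an exotic 4-manifold [ST, §1.4]. A Gluck twist can do this to a non-orientable manifold [A]. I know of no earlier closed orientable example.

### New results

Let $X=(M-\nu S)\cup S^1\times D^3$ be the result of surgery on $S$. Put $G=\pi_1(X)=\pi_1(M-S)$, and regard $m$ and $l$ as elements of $G$. Let $c_{p,q}$ be a primitive element of the free group of rank two with exponent sums $(p,q)$. It is unique up to conjugacy, by Nielsen's theorem that $\mathrm{Out}(F_2)=GL_2(\mathbb Z)$ [LS, I.4.5]. For example, $c_{1,q}(m,l)=ml^q$.

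**Theorem A.** *For every cord and every slope, $M(e,p/q,0)$ and $M(e,p/q,1)$ are the two surgeries on $X$ along a loop representing $c_{p,q}(m,l)$. Conversely, every surgery on a loop in $X$ is a pochette surgery of slope 1 with core $S$. In particular, the two manifolds are $M$ and $Gl(S)$ whenever $c_{p,q}(m,l)$ is conjugate to $m^{\pm1}$. Moreover:*

1. *If the cord is trivial, so that $l=m^k$, then for fixed $S$ the unordered pair of surgeries depends only on $|p+qk|$. It is $\{M,Gl(S)\}$ when $|p+qk|=1$.*
2. *If $M$ is a homology sphere and $G$ is metabelian, then for every cord, each resulting homology sphere is $M$ or $Gl(S)$.*
3. *Suppose that $S$ is unknotted, so that $G=\pi_1(M)*\langle m\rangle$, and that $\pi_1(M)$ is torsion-free. Let $M'$ be a pochette surgery with any cord. If the natural map $\pi_1(M)\to\pi_1(M')$ is onto, then $M'\cong M$.*

Formula (3.1) below also identifies the framings, and contains [ST, Theorem 1.1] as a special case.

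For $b^+(M)>1$, let $\mathcal S(M)$ be the finite multiset of non-zero values $|SW_M(\mathfrak s)|$ of the Seiberg–Witten invariant, where $\mathfrak s$ ranges over spin$^c$ structures of expected dimension zero.

For $\pi_1(M)=\mathbb Z$ and $p\geq0$, form $M[p]$ as follows. Remove a neighbourhood of a loop generating $\pi_1(M)$, and glue in the exterior of a loop of degree $p$ in $S^1\times S^3$. If $M$ is not spin, the result is independent of the choices (§5).

**Theorem B.** *Let $M$ be closed with $\pi_1(M)=\mathbb Z$, $b^+(M)>1$ and $\mathcal S(M)\ne\emptyset$. Suppose that its equivariant intersection form is extended from $\mathbb Z$; this is automatic if $b_2-|\sigma|\ge6$ [HT].*

1. *There is a pochette $e$ with unknotted core such that the manifolds $M(e,1/q,0)$, $q=0,1,2,\dots$, are homeomorphic to $M$ and pairwise non-diffeomorphic. In fact $\mathcal S(M(e,1/q,\epsilon))=(q+1)\,\mathcal S(M)$.*
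2. *If $M$ is not spin, then the manifolds with fundamental group $\mathbb Z$ obtained from $M$ by a pochette surgery with unknotted core are exactly $M[0],M[1],M[2],\dots$. These are homeomorphic to $M$ and pairwise non-diffeomorphic.*

Here $n\,\mathcal S(M)$ means that each entry is multiplied by $n$. The construction takes place near a loop, so it needs no assumption about tori in $M$.

**Corollary.** *Every closed 4-manifold with $\pi_1=\mathbb Z$, $b_2-|\sigma|\geq6$ and $\mathcal S\neq\emptyset$ has infinitely many smooth structures. In particular, this holds for every symplectic 4-manifold with $\pi_1=\mathbb Z$ and $b_2-|\sigma|\ge 6$.*

Infinite families with $\pi_1=\mathbb Z$ were known for particular manifolds; see, for example, [To, Q]. The next theorem gives exotic pochette surgeries with finite fundamental group.

**Theorem C.** *Let $N$ be the Enriques surface blown up $k\ge0$ times. There are pochette surgeries $N_0\cong N,N_1,N_2,\dots$ on $N$ that are homeomorphic to $N$ and pairwise non-diffeomorphic. Each has slope 1 and core sphere contained in a 4-ball.*

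*For $k\ge1$, the universal covers are all diffeomorphic to $K3\,\#\,2k\,\overline{\mathbb{CP}}{}^2$. Thus this manifold has infinitely many free involutions that are topologically, but not smoothly, conjugate.*

The last result shows that the phenomenon of Theorem B needs first homology.

**Theorem D.** *If $M'$ is a pochette surgery on $M$, with $H_1(M)=H_1(M')=0$ and $b^+(M)>1$, then $\mathcal S(M')=\mathcal S(M)$.*

I do not decide whether a pochette surgery on $S^4$ can be an exotic sphere; see §7.

**Sources of ideas.** Varying the surgery loop in a surgered 2-knot manifold is classical, as is the conjugacy argument in A(2); see [H, Chapter 14]. Theorem B was suggested by the loop surgery formulas of [KLS, Q]. Its proof uses the formula of [MMS] in the manner of [FPS]. Theorem C uses Miyazawa's 2-knot and invariant [Mi], and the connected-sum method that [Mi, Ba, JT] apply to involutions with fixed points.

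## 2. Loops and spheres

We use the theorem of Laudenbach and Poénaru [LP]: every diffeomorphism of $\#^n S^1\times S^2$ extends over $\natural^nS^1\times D^3$.

Let $Y$ be a 4-manifold, $\mathrm{Fr}\,Y$ its oriented frame bundle, and $z\in\pi_1(\mathrm{Fr}\,Y)$ the image of the generator of $\pi_1SO(4)$. Then $z$ is central and $z^2=1$. By the homotopy sequence, $z=1$ exactly when $w_2(Y)$ is non-zero on $\pi_2(Y)$.

The tangent vector and the normal framing of a framed loop $c$ give a loop in $\mathrm{Fr}\,Y$. We define the *class* of $c$ to be $z$ times this loop. With this normalisation, a spin structure extends over the surgery on $c$ exactly when the class lifts to a closed loop in the spin bundle. Changing the framing multiplies the class by $z$.

**Lemma 2.1.** *Framed loops with conjugate classes are ambiently isotopic. Hence each $w\in\pi_1(\mathrm{Fr}\,Y)$ determines a surgered manifold $Y(w)$, which depends only on the conjugacy class of $w^{\pm1}$.*

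*Proof.* Project a free homotopy between the frame loops to $Y$. By general position, we may assume that the projection is an isotopy of embedded circles. Extend it to an ambient isotopy. Carrying the first framing along gives a second lift of this isotopy to $\mathrm{Fr}\,Y$.

The two lifts differ by a map $S^1\times I\to SO(4)$ that is trivial at time 0. So at time 1 the normal framings differ by a loop in $SO(3)$ that is null-homotopic in $SO(4)$, and hence in $SO(3)$.

Finally, reversing the loop and one normal vector inverts the class and does not change the surgery. ∎

For framed loops $\alpha\subset Y_1$ and $\beta\subset Y_2$, the *circle sum* is $(Y_1-\nu\alpha)\cup(Y_2-\nu\beta)$, glued along $S^1\times S^2$ by $(\theta,x)\mapsto(-\theta,x)$.

**Lemma 2.2.** *The circle sums along $\alpha$ and $\beta$, as the framings vary, are the two surgeries on $Y_1\#Y_2$ along a loop representing $\alpha\beta\in\pi_1(Y_1)*\pi_1(Y_2)$.*

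*Proof.* In the circle sum, surger the sphere $\mathrm{pt}\times S^2$ of the gluing hypersurface. This replaces $J\times[-1,1]\times S^2$ by $\partial(J\times[-1,1])\times D^3$, where $J\subset S^1$ is an arc.

The rest of the hypersurface is capped by two 3-balls and becomes a separating 3-sphere. One side is $(Y_1-\nu\alpha)\cup J\times D^3$, which is $Y_1$ minus a ball. The other side is $Y_2$ minus a ball. The dual loop runs once along $\alpha$ and once along $\beta$, and surgery on it recovers the circle sum. A twist in the framing of $\alpha$, supported in $J$, changes the framing of the dual loop. ∎

For a sphere $A\subset Z$, write $E(A)$ for its exterior. If $A\cdot A=0$, write $(Z,A)^*$ for the Gluck twist together with its core sphere.

**Lemma 2.3.** *Let $A\subset Z_1$ and $B\subset Z_2$ be spheres with $A\cdot A=-B\cdot B$. Surgery on $A\#B\subset Z_1\#Z_2$ gives $E(A)\cup E(B)$, glued by a map of the boundary circle bundles.*

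*If both squares are zero, this is a circle sum of the two surgered manifolds along their dual loops, and*
$$(Z_1\#Z_2,A\#B)^*\cong(Z_1,A)^*\#(Z_2,B)^*.$$

*Proof.* Form the connected sum by deleting the parts of $\nu A$ and $\nu B$ that lie over hemispheres. Then $E(A\#B)$ is the union of $E(A)$ and $E(B)$ along the boundary solid tori over these hemispheres, glued by a bundle map.

Since the Euler numbers are opposite, this map extends to the complementary solid tori $V_A\subset\partial E(A)$ and $V_B\subset\partial E(B)$. Thus $\partial E(A\#B)$ is the double of $V_A$. Filling it with $V_A\times I\cong S^1\times D^3$ glues $V_A$ to $V_B$. By [LP], this filling is the surgery.

When the squares vanish, both bundles are products, and we obtain a circle sum. The Gluck map rotates $S^2$ about its polar axis. It preserves the hemispheres and commutes with the equatorial reflection used to form the connected sum. This gives the last formula. ∎

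## 3. Proof of Theorem A

Let $E=M-\operatorname{int}e(P)$. Surgery on the core sphere turns $P$ into $Q=\natural^2S^1\times D^3$, with $\partial Q=\partial P$. So $X=E\cup_eQ$, and $\pi_1(E)=G$. We recover $P$ from $Q$ by surgery on a pushed-in copy of $m$ with its product framing.

Let $g:\partial P\to\partial E$ be a gluing map. By [LP], $e^{-1}g$ extends to a diffeomorphism $f$ of $Q$. Then
$$\mathrm{id}\cup f:\ E\cup_gQ\longrightarrow E\cup_eQ=X$$
is a diffeomorphism. Hence $E\cup_gP$ is the surgery on $X$ along the framed loop $f(m)$. Since $f_*$ is an automorphism of the free group $\pi_1(Q)=\langle m,l\rangle$, the element $f(m)$ is primitive. Its exponent sums are $(p,q)$, so it is conjugate to $c_{p,q}(m,l)$.

Next we identify the framing. By definition [ST, §2.3], $\epsilon$ is the parity of the framing of $g(m)$ in the 0-framed unlink diagram of $\partial P$. Let $\mathfrak o$ be the spin structure on $\partial P$ induced by the trace of this unlink. Then $\epsilon=0$ exactly when $\mathfrak o$ extends over the reglued pochette.

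The structure $\mathfrak o$ extends uniquely over $Q$, and so splits $\pi_1(\mathrm{Fr}\,Q)$ as $\pi_1(Q)\times\langle z\rangle$. The classes $\mathbf m,\mathbf l$ of the product-framed loops $m,l$ lie in the first factor. The class of $f(m)$ lies in the first factor exactly when $\epsilon=0$. By Lemma 2.1,
$$\boxed{\,M(e,p/q,\epsilon)\cong X\big(z^\epsilon\, c_{p,q}(\mathbf m,\mathbf l)\big).\,}\tag{3.1}$$

We have $X(\mathbf m)=M$ and $X(z\mathbf m)=Gl(S)$, which gives the conjugacy criterion.

Every element of $G$ is the longitude of some pochette with core $S$: represent it by an embedded arc in $M-\nu S$ with both ends near the base point on $\partial\nu S$. So $c_{1,1}(m,l)=ml$ can be any element of $G$. This proves the converse.

**(1)** If $l=m^k$, then $c_{p,q}(m,l)=m^{p+qk}$. When the trivial cord is in the standard framed position used in [ST], we have $\mathbf l=1$. Then (3.1) reads $M(e,p/q,\epsilon)\cong X(z^\epsilon\mathbf m^p)$, and the case $p=1$ is their theorem.

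**(2)** Here $G/G'=\mathbb Z$ is generated by $m$. If the surgery on a loop $w$ is a homology sphere, then, after inverting $w$ if necessary, $w=mb$ with $b\in G'$.

Since $G'$ is abelian, $a\mapsto m^{-1}ama^{-1}$ is an endomorphism of $G'$. Its image is normal in $G$ and has abelian quotient, so the image is all of $G'$. Thus $b=m^{-1}ama^{-1}$ for some $a$, and $w=ama^{-1}$.

**(3)** Now $X=M\#S^1\times S^3$, with $m$ the generator of the second summand. Cohen and Rourke [CR] prove the following: if $\pi$ is torsion-free and $\pi\to(\pi*\langle m\rangle)/\langle\!\langle w\rangle\!\rangle$ is onto, then $w$ is conjugate to $\alpha m^{\pm1}$ for some $\alpha\in\pi$.

By Lemma 2.2, $M'$ is then a circle sum of $M$ along $\alpha$ with $S^1\times S^3$ along $S^1\times \mathrm{pt}$. So $M'=(M-\nu\alpha)\cup S^1\times D^3\cong M$. ∎

**Example.** The group of a 2-twist-spun 2-bridge knot has cyclic commutator subgroup, and the Gluck twist on such a knot is $S^4$ [Go]. So every homology sphere obtained by pochette surgery with such a core is $S^4$, whatever the cord.

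## 4. Seiberg–Witten invariants

Pochette surgery is a kind of torus surgery [IM; IS, §2.2]. We need this fact for both framings, so we give the argument.

Let $V$ be a solid torus and $\delta\subset\partial V$ a disk. Then
$$P\cong (V\times S^1)\cup_{\delta\times S^1}(\delta\times D^2).$$
To see this, write $V=A\times I$ and $\delta=a\times I$, where $A$ is an annulus and $a\subset\partial A$ is an arc. The right side becomes $(S^1\times D^2-\operatorname{int}B^3)\times I$, which is $P$.

In this model $H_1(\partial P)=H_1(\partial V)$, and $m,l$ are a meridian and a longitude of $V$. Let $s$ be the class of the $S^1$ factor. Put
$$W=E\cup(\delta\times D^2)=M-\operatorname{int}(V\times S^1).$$
This is $E$ with a 2-handle attached along the null-homologous curve $\partial\delta$. So $H_1(W)=H_1(X)$, and $s=0$ in this group. For primitive $v\in H_1(\partial W)$, let $W_v$ be the filling of $W$ by $T^2\times D^2$ with meridian $v$.

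**Lemma 4.1.** *The two pochette surgeries of slope $p/q$ are $W_{pm+ql}$ and $W_{pm+ql+s}$, in some order.*

*Proof.* Choose a diffeomorphism $\varphi$ of $\partial V$ that fixes $\delta$ pointwise and sends $m$ to $pm+ql$. Choose a map $u:\partial V\to S^1$ that vanishes on $\delta$ and has degree $r$ on $m$.

Regluing $V\times S^1$ by $(x,\theta)\mapsto(\varphi(x),\theta+u(x))$ gives $W_{pm+ql+rs}$. This map is the identity on $\delta\times S^1$, so the regluing is a pochette surgery of slope $p/q$.

It remains to compare the framings for $r=0,1$. The cobordism in $P$ between $\partial P$ and the 3-torus $\partial W$ is spin and has the same first homology as $\partial P$. So $\mathfrak o$ extends uniquely over it. On $\partial W$, this extension differs from the translation-invariant spin structure by a homomorphism $\eta:H_1(\partial W)\to\mathbb Z/2$.

The spin structure extends over an invariantly framed 2-handle along $v$, or equivalently over the filling along $v$, exactly when $\eta(v)=1$. The handle $\delta\times D^2$ shows that $\eta(s)=1$. Hence exactly one of $r=0,1$ has $\epsilon=0$. ∎

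We use two standard facts.

**(SW1)** [MMS]. Suppose $b^+(W)>1$. Let $\mathfrak t$ be a spin$^c$ structure on $W$ with $c_1(\mathfrak t)|_{\partial W}=0$. There is a homomorphism $L_{\mathfrak t}:H_1(\partial W)\to\mathbb Z$ such that, for all primitive $v$,
$$\sum_{\mathfrak s}SW_{W_v}(\mathfrak s)=\pm L_{\mathfrak t}(v).$$
The sum is over the extensions $\mathfrak s$ of $\mathfrak t$ with $c_1=0$ on $T^2\times D^2$. Their expected dimension depends only on $\mathfrak t$. We consider only those $\mathfrak t$ for which it is zero.

**(SW2)** [FS1, Lemma 5.1]. If a closed 4-manifold with $b^+>1$ contains an embedded sphere of square zero whose homology class has infinite order, then its Seiberg–Witten invariants vanish.

Call $x\in H_1(X)$ *unimodular* if some homomorphism $H_1(X)\to\mathbb Z$ sends it to 1.

**Lemma 4.2.** *Suppose that $b^+(M)>1$ and that $m$ is unimodular. Then $b^+(W)>1$, and for coprime $p,q$ the following hold.*

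*(a) If $pm+ql$ is unimodular, then $\mathcal S(M(e,p/q,\epsilon))$ consists of the non-zero numbers $|pL_{\mathfrak t}(m)+qL_{\mathfrak t}(l)|$, indexed by $\mathfrak t$.*

*(b) If $pm+ql=0$ in $H_1(X)$, then $L_{\mathfrak t}(pm+ql)=0$ for all $\mathfrak t$.*

*Proof.* Suppose that $v$ has unimodular image in $H_1(W)$. The map $H^1(W)\to H^2(W_v,W)\cong\mathbb Z$ is evaluation on $v$, so it is onto. It follows that the core torus of $W_v$ is null-homologous, and that $H^2(W_v)\to H^2(W)$ is injective. Hence each sum in (SW1) has exactly one term, and every spin$^c$ structure on $W_v$ occurs in one of them.

Taking $v=m$, we see that the core torus in $M$ is null-homologous. So $H_2(W)\to H_2(M)$ is onto, and $b^+(W)=b^+(M)$. Every filling of $W$ therefore has $b^+>1$.

The filling $W_s$ contains $\delta\times S^2$, and the sphere $\mathrm{pt}\times S^2$ meets the core torus once. By (SW2), $L_{\mathfrak t}(s)=0$. Together with Lemma 4.1, this proves (a).

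In (b), $W_{pm+ql}$ is a surgery on a null-homologous loop in $X$. The belt sphere of this surgery has square zero. Its meridian bounds in its complement, so some homology class meets the sphere once. Apply (SW2). ∎

**Proof of Theorem D.** The manifolds $M$ and $M'$ have the same $\chi$, $\sigma$ and $b_1$, and hence the same $b^+$. The group $H_1(X)$ is generated by $m$.

Suppose that $H_1(X)$ is finite. Then $M$ and $M'$ are surgeries on loops of finite order in homology. Their belt spheres have non-zero intersection with some class, so both multisets are empty by (SW2).

Otherwise $H_1(X)=\mathbb Z$, and $l=km$ in homology for some $k$. Since $H_1(M')=0$, the slope satisfies $p+qk=\pm1$. Lemma 4.2(b) gives $L_{\mathfrak t}(l)=kL_{\mathfrak t}(m)$. Thus
$$|pL_{\mathfrak t}(m)+qL_{\mathfrak t}(l)|=|L_{\mathfrak t}(m)|,$$
and Lemma 4.2(a) finishes the proof. ∎

## 5. Proof of Theorem B

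Let $\gamma$ be a loop generating $\pi_1(M)$. Let $S$ be the boundary of a small 3-ball in $\nu\gamma$. Then $X=M\#S^1\times S^3$, and $G$ is free on $\gamma$ and the meridian $t$ of $S$. Choose a pochette $e_0$ inside $\nu\gamma$ with core $S$ and $(m,l)=(t,\gamma)$.

In Steps 1–3, let $M'=M(e_0,p/q,\epsilon)$. Since $c_{p,q}(t,\gamma)$ is primitive in $G$, we have $\pi_1(M')=\mathbb Z$.

**Step 1: $M'$ is homeomorphic to $M$.** For a closed 4-manifold with $\pi_1=\mathbb Z$, the module $\pi_2$ is free over $\mathbb Z[\mathbb Z]$ of rank $b_2$. The homeomorphism type is determined by the equivariant intersection form and the Kirby–Siebenmann invariant [FQ, §10.7].

By hypothesis, $\pi_2(M)$ has a basis whose equivariant intersection matrix $\Lambda$ has integer entries. This matrix is unimodular. Represent the basis by based immersed spheres in $M^\circ=M-\nu\gamma$. Since $\pi_1(M^\circ)=\pi_1(M)$, their equivariant intersection matrix in $M^\circ$ is also $\Lambda$.

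These spheres also lie in $M'$. Their matrix there is the image of $\Lambda$ under the ring homomorphism $\mathbb Z[\pi_1M^\circ]\to\mathbb Z[\pi_1M']$, which is again $\Lambda$. They therefore span a free orthogonal summand of $\pi_2(M')$ of rank $b_2(M)$.

We have $b_2(M')=b_2(M)$, because $\chi$ and $b_1$ agree. So this summand is all of $\pi_2(M')$, and the two forms are isometric. Both manifolds are smooth, so they are homeomorphic.

**Step 2: $\mathcal S(M')=|p|\,\mathcal S(M)$, where the right side is empty if $p=0$.** The group $H_1(X)$ has basis $t,\gamma$, so Lemma 4.2(a) applies to every slope.

The surgery of slope $1/n$ is along $t\gamma^n$, and so gives $M$ by Theorem A(3). Thus $|L_{\mathfrak t}(m)+nL_{\mathfrak t}(l)|$ is bounded independently of $n$. Hence $L_{\mathfrak t}(l)=0$, and the claim follows from Lemma 4.2(a).

**Step 3: $M'$ is a circle sum of $M$ along $\gamma$ with $S^1\times S^3$ along a loop of degree $\pm p$.** We have $M'=M^\circ\cup U$, where $U$ is the result of the pochette surgery on $\nu\gamma=S^1\times D^3$.

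Cap $U$ with another copy of $S^1\times D^3$. By Theorem A, the result is a surgery on $\#^2S^1\times S^3$ along a primitive loop. Every automorphism of $F_2$ is induced by a diffeomorphism of $\#^2S^1\times S^3$, by handle slides. We may therefore take the loop to be $S^1\times\mathrm{pt}$ in one summand. Surgery with either framing turns that summand into $S^4$.

So the capped manifold is $S^1\times S^3$, and $U$ is the exterior of the core of the cap. This core represents $\gamma$ in
$$\mathbb Z\langle t,\gamma\rangle/(pt+q\gamma)\cong\mathbb Z,$$
which is $\pm p$ times a generator. This proves the claim.

The sign is immaterial, since $S^1\times S^3$ has an orientation-preserving diffeomorphism that inverts $\pi_1$.

If $M$ is not spin, then $w_2$ is non-zero on $\pi_2(M)$. Indeed, $H_1(M)$ is torsion-free, and $\pi_2(M)\to H_2(M)$ is onto. By Lemma 2.1, the two framings of $\gamma$ are then isotopic. So $M[p]$ is well defined and $M'\cong M[|p|]$.

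**Proof of (1).** Choose $e$ with core $S$ and $(m,l)=(t,t\gamma)$. This pair is a basis of $G$. So $ml^q$ is primitive, with exponent sums $(q+1,q)$ in $t,\gamma$. By Theorem A, the surgeries of slope $1/q$ on $e$ are the surgeries of slope $(q+1)/q$ on $e_0$. Apply Steps 1 and 2. The largest entry of $\mathcal S$ distinguishes the manifolds.

**Proof of (2).** All unknotted spheres in $M$ are isotopic. By Theorem A, any pochette surgery with unknotted core is therefore a surgery on a loop $w$ in $X$.

Suppose $G/\langle\!\langle w\rangle\!\rangle\cong\mathbb Z$. The kernel of any surjection $F_2\to\mathbb Z$ is the normal closure of a primitive element. By Magnus's theorem [LS, II.5.8], elements of a free group with the same normal closure are conjugate up to inversion. So $w$ is primitive, and the surgery is some $M(e_0,p/q,\epsilon)$. Steps 1–3 now give the result. ∎

The Corollary follows from (1). Note that $b_2-|\sigma|\ge6$ forces $b^+\geq3$, and that a symplectic manifold with $b^+>1$ has $1\in\mathcal S$ [Ta].

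**Example.** Give $T^4$ the symplectic form $dx_1\wedge dx_2+dx_3\wedge dx_4+dx_1\wedge dx_3$. The tori
$$T_1=\{x_3=x_4=0\},\qquad T_2=\{x_2=0,\ x_4=\tfrac12\}$$
are disjoint and symplectic. Let $M$ be the symplectic sum [G] of $T^4$ with two copies of the rational elliptic surface $E(1)$, matching each $T_i$ with a fibre.

The complement of a fibre in $E(1)$ is simply connected, so $\pi_1(M)=\mathbb Z$. Also $\chi=24$ and $\sigma=-16$, so $b_2-|\sigma|=8$. The torus $\{x_1=0,\ x_2=\frac12\}$ meets $T_1$ once and misses $T_2$. It joins a section of $E(1)$ to form a surface of square $-1$, so $M$ is not spin.

Both parts of Theorem B apply. The manifolds $M[p]$ are distinct smooth structures on $S^1\times S^3\,\#\,4\mathbb{CP}^2\,\#\,20\overline{\mathbb{CP}}{}^2$.

## 6. Proof of Theorem C

### The Real degree

Let $Y$ be a closed simply connected 4-manifold. Let $\iota$ be an orientation-preserving involution of $Y$ whose fixed set is a non-empty surface. Write $b^+_-$ for the dimension of the $(-1)$-eigenspace of $\iota$ on $H^+(Y)$. Call a spin$^c$ structure $\mathfrak s$ *balanced* if
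$$\iota^*\mathfrak s\cong\bar{\mathfrak s}\qquad\text{and}\qquad \frac{c_1(\mathfrak s)^2-\sigma(Y)}{8}=b^+_-.$$

A balanced $\mathfrak s$ has a Real structure, unique up to isomorphism. It has a *Real degree* $|\deg(Y,\iota,\mathfrak s)|\in\mathbb Z_{\ge0}$, which is invariant under equivariant diffeomorphisms [Mi, Ba]. We use the following results.

- **(R1)** The degree is multiplicative under equivariant connected sums at fixed points [Ba, §1.2].
- **(R2)** If $b^+_-=0$, then the degree of every balanced structure is odd [Ba, §1.2].
- **(R3)** If $\iota^*\omega=-\omega$ for a symplectic form $\omega$, and $b^+(Y)\equiv3\pmod4$, then some balanced structure has non-zero degree [Ba, Proposition 11.2].
- **(R4)** Let $K\subset S^4$ be the roll-spin of the $(-2,3,7)$-pretzel knot. Its double branched cover $\Sigma$ is a homotopy sphere with Real degree 3 [Mi, Theorems 4.32 and 4.44]. Moreover, $\overline{\mathbb{CP}}{}^2\#\Sigma\cong\overline{\mathbb{CP}}{}^2$ [HKM, Corollary 1.2].

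Let $A$ be a sphere in a closed simply connected 4-manifold $Z$, and suppose that $(Z,A)$ has a simply connected double branched cover. Define $D(Z,A)$ to be the greatest common divisor of the degrees of all balanced structures on this cover, or 0 if there are none.

Suppose that $(Z',A')$ is another such pair, and that its cover is a homotopy sphere. Summing with that cover does not change the set of balanced structures. So (R1) gives
$$D\big((Z,A)\#(Z',A')\big)=D(Z,A)\,D(Z',A').\tag{6.1}$$

**Lemma 6.1.** *The manifold $N$ is obtained by surgery on a square-zero sphere $A$ in a simply connected manifold $Z$, with $D(Z,A)\neq0$.*

*Proof.* Let $H=E(1)_2$ be a logarithmic transform of multiplicity two of a generic rational elliptic surface. It is simply connected. By the canonical bundle formula, its fibre is linearly equivalent to $-2K_H$.

Blow up the node of a nodal fibre. This gives a surface $R$ containing a smooth rational curve $C\in|-2K_R|$ with $C^2=-4$. Let $C'\subset\mathbb{CP}^2$ be a smooth conic, and put
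$$(Z,A)=(R,C)\,\#\,(\mathbb{CP}^2,C')\,\#\,k\,(\overline{\mathbb{CP}}{}^2,\text{unknot}).$$

By Lemma 2.3, surgery on $A$ gives the $k$-fold blow-up of $E(C)\cup E(C')$. This union is the rational blow-down of $C$. Blowing up the node of a fibre and rationally blowing down the resulting $(-4)$-sphere is a logarithmic transform of multiplicity two [FS2, §3; GS, §8.5]. So the union is $E(1)_{2,2}$, the Enriques surface.

In particular $\pi_1(Z-A)=\pi_1(N)=\mathbb Z/2$, so the double branched cover of $(Z,A)$ is simply connected. It is the equivariant connected sum of the following covers.

- The cover of $(R,C)$ has trivial canonical bundle and $\chi=24$, so it is a K3 surface. The covering involution fixes a curve, so it negates the holomorphic 2-form $\Omega$. Thus (R3) applies with $\omega=\operatorname{Re}\Omega$.
- The cover of $(\mathbb{CP}^2,C')$ is $S^2\times S^2$, with the involution exchanging the factors. Here $b^+_-=0$ and the spin structure is balanced, so (R2) applies.
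- The cover of $(\overline{\mathbb{CP}}{}^2,\text{unknot})$ is $2\overline{\mathbb{CP}}{}^2$, with the involution exchanging the exceptional classes $x_1,x_2$. The structure with $c_1=x_1-x_2$ is balanced, so (R2) applies.

By (R1), the sum has a balanced structure of non-zero degree. ∎

### The manifolds $N_n$

Let $K_n$ be the connected sum of $n$ copies of $K$. Define $N_n$ to be the result of surgery on $A\#K_n\subset Z$. Let $\gamma\subset N$ be the loop dual to $A$; it generates $\pi_1(N)$. Let $X_n$ be the result of surgery on $K_n\subset S^4$. By Lemma 2.3,
$$N_n=(N-\nu\gamma)\cup E(K_n)\tag{6.2}$$
is a circle sum of $N$ and $X_n$.

**They are pochette surgeries.** Place $K_n$ in a ball in $N$. Surgery on it gives $N\#X_n$. By Lemma 2.2, $N_n$ is a surgery on $N\#X_n$ along $m\gamma$, where $m$ is a meridian of $K_n$. By Theorem A, it is a pochette surgery of slope 1 on $N$, with core $K_n$ and longitude $\gamma$.

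**They are homeomorphic to $N$.** By van Kampen's theorem,
$$\pi_1(N_n)=\pi_1(E(K_n))/\langle\!\langle m^2\rangle\!\rangle.$$
The index-two subgroup of this group is the fundamental group of the branched cover $\#^n\Sigma$, which is trivial. So $\pi_1(N_n)=\mathbb Z/2$.

The boundary identification extends to a homology equivalence $E(K_n)\to S^1\times D^3$. Its lift to the double covers is also a homology equivalence, because the double cover of $E(K_n)$ is a 2-knot exterior in a homotopy sphere. Extending by the identity gives a degree-one map $N_n\to N$. It is an isomorphism on $\pi_1$ and, by Mayer–Vietoris, on the homology of the universal covers. So it is a homotopy equivalence.

Closed oriented 4-manifolds with a given finite cyclic fundamental group are classified up to homeomorphism by the intersection form, the $w_2$-type and the Kirby–Siebenmann invariant [HK, Theorem C]. The first two are homotopy invariants, and the third vanishes for smooth manifolds. Hence $N_n$ is homeomorphic to $N$.

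**They are pairwise non-diffeomorphic.** All loops generating $\pi_1(N_n)$ are isotopic. The two surgeries on such a loop, together with their belt spheres, are $(Z,A\#K_n)$ and $(Z,A\#K_n)^*$. The unordered pair of their $D$-invariants is therefore a diffeomorphism invariant of $N_n$.

A Gluck twist changes neither the fundamental group nor the Euler characteristic of a double branched cover. So we may define non-negative integers
$$a=D(Z,A)>0,\qquad b=D\big((Z,A)^*\big),\qquad d=D\big((S^4,K)^*\big),$$
and the cover of $(S^4,K)^*$ is a homotopy sphere. By (6.1), (R4) and Lemma 2.3, the invariant of $N_n$ is the unordered pair
$$\{\,3^na,\ d^nb\,\},$$
where $d^0=1$.

Suppose that $N_n\cong N_j$ with $n>j$. Since $3^na\ne3^ja$, we must have $3^na=d^jb$ and $3^ja=d^nb$. Then $3^ja=d^{\,n-j}\,3^na$, so $(3d)^{n-j}=1$. This is impossible for an integer $d$.

**Their universal covers.** Let $k\ge1$. The cover $\widetilde N=K3\,\#\,2k\,\overline{\mathbb{CP}}{}^2$ is simply connected and not spin. By Lemma 2.1, the framed loop $\tilde\gamma$ covering $\gamma$ is isotopic to the standard framed circle in a ball. So its exterior is $\widetilde N\#(D^2\times S^2)$, with the standard boundary parametrisation. Lifting (6.2) and using (R4) gives
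$$\widetilde N_n\cong\widetilde N\,\#\,n\Sigma\cong\widetilde N.$$

The covering involutions are topologically conjugate because their quotients are homeomorphic. They are not smoothly conjugate because their quotients are not diffeomorphic. Orientation-reversing diffeomorphisms are excluded by the signature. ∎

## 7. The 4-sphere

Whether a pochette surgery on $S^4$ can be an exotic sphere [ST, §5] is not settled here, but Theorem A gives a restriction.

Let $M'$ be a simply connected pochette surgery on $S^4$. Then $S^4$ and $M'$ are surgeries on disjoint loops in the same manifold $X$. Each loop becomes null-homotopic after surgery on the other. Performing both surgeries, and comparing parities of intersection forms, gives $M'\#B\cong B$ for one of the two $S^2$-bundles $B$ over $S^2$.

Akhmedov and Park [AP, Corollary 1.2] show that the exotic spheres recently announced by OpenAI fail this condition for both bundles, assuming the announced calculation. Under that assumption, those spheres are not pochette surgeries on $S^4$. Theorems A–D do not depend on the announcement.
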